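\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\db}{\bar\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title[Fundamental groups of Calabi--Yau manifolds]{Fundamental Groups in the Calabi--Yau Case of the Pan--Rong Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete Ricci-flat K\"ahler manifold whose universal cover has Euclidean volume growth. We prove that $\pi_1(M)$ is finitely generated and has an abelian subgroup whose index is bounded in terms of the dimension alone. This establishes the Pan--Rong conjecture, together with the uniform index bound proposed by Huang, for Calabi--Yau manifolds of every dimension. The main step is a splitting theorem: the universal cover is the product of a Euclidean space and a manifold with compact isometry group.
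\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complete $n$-manifold with $\Ric\ge0$ has \emph{Euclidean volume growth} if, for some $\theta>0$, its balls satisfy
\begin{equation}\label{eq:v}
\vol B_r(p)\ge\theta\,\omega_nr^n\qquad(r>0),
\end{equation}
with $\omega_n$ the volume of the Euclidean unit ball. The fundamental group of an open manifold with $\Ric\ge0$ need not be finitely generated \cite{BNS25,WY26}. Pan and Rong \cite{PR18} conjectured that it is finitely generated when the universal cover satisfies \eqref{eq:v}. This was proved for $n=4$ by Huang--Huang \cite{HH25} and for $n=5$ by Huang \cite{Hua26}; both proofs rest on the topology of low dimensional cross-sections. In higher dimensions it is known under stability assumptions on the asymptotic cones \cite{Pan19,Pan25}. For $n=6$, and more generally when the asymptotic cones split off $\R^{n-6}$, Huang \cite{Hua26} found an abelian subgroup of index at most $C(n,\theta)$, and he conjectured that the dependence on $\theta$ can be removed.

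We obtain both conclusions for Calabi--Yau manifolds, in all dimensions and with no assumption on the asymptotic cones. We say that $M$ is \emph{of Calabi--Yau type} if it is complete and its universal cover $\tilde M$ is the product of a Euclidean space and a Ricci-flat K\"ahler manifold. This includes all complete Ricci-flat K\"ahler and hyperk\"ahler manifolds. Deck transformations are not required to be holomorphic.

\begin{thm}\label{thm:main}
Let $M$ be an $n$-manifold of Calabi--Yau type such that $\tilde M$ has Euclidean volume growth. Write $\tilde M=\R^k\times N$, where $N$ has no Euclidean de Rham factor. Then
\begin{itemize}
\item[(1)] $\pi_1(M)$ is finitely generated and virtually $\Z^b$ for some $b\le k$;
\item[(2)] $\pi_1(M)$ has an abelian subgroup of index at most $C(n)$, a constant depending only on $n$;
\item[(3)] a finite cover of $M$ is diffeomorphic to $T^b\times\R^{k-b}\times N$.
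\end{itemize}
\end{thm}

In particular, $\pi_1(M)$ is finite unless $\tilde M$ contains a line. For closed manifolds with $\Ric\ge0$, conclusions (1) and (3) are due to Cheeger and Gromoll \cite{CG71}, who used cocompactness to produce lines. The next theorem replaces that step, and it is our main result.

\begin{thm}\label{thm:split}
Let $N$ be a complete simply connected Ricci-flat K\"ahler manifold with Euclidean volume growth. If $\Isom(N)$ is noncompact, then $N$ splits off a factor $\C$ isometrically.
\end{thm}

The statement is false for Riemannian metrics with $\Ric\ge0$: there are translation invariant metrics on $\R\times\R^{n-1}$ with $\Ric>0$ and Euclidean volume growth \cite{KW90}. Nor can it be read off from the asymptotic cones, since there are irreducible Calabi--Yau metrics on $\C^m$ whose asymptotic cones split \cite{Li19,CR21,Sze19}.

Our tool is the following description of $N$.

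\begin{thm}\label{thm:affine}
Let $N$ be a complete simply connected Ricci-flat K\"ahler manifold with Euclidean volume growth. The ring $R(N)$ of holomorphic functions of polynomial growth is finitely generated, $X=\operatorname{Spec}R(N)$ is normal, and the natural map $N\to X$ is proper and bimeromorphic.
\end{thm}

Statements of this kind belong to the circle of Yau's compactification conjecture. They were obtained for blow-up limits of polarized K\"ahler--Einstein manifolds by Donaldson--Sun \cite{DS17}, for certain $\partial\db$-exact metrics by Sz\'ekelyhidi \cite{Sze20}, and under curvature decay assumptions in \cite{Liu21,SZ23,CH24}. We need the version without a polarization, a global potential or a curvature bound, so we prove it here. We claim no priority for Theorem \ref{thm:affine}; the point of the paper is Theorems \ref{thm:main} and \ref{thm:split}.

\begin{rem}
We do not settle the Pan--Rong conjecture in general. The argument does not cover Ricci-flat metrics with other holonomy groups, or K\"ahler metrics with only $\Ric\ge0$. Both hypotheses are essential to our proof of Proposition \ref{prop:countable}.
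\end{rem}

\subsection*{Outline of the proof}

The usual approach to finite generation shows that some invariant is the same on all asymptotic cones; in \cite{HH25,Hua26} it is the isotropy group of the vertex. Here it is the number of holomorphic functions of a given degree. By work of Donaldson--Sun \cite{DS17} and Liu--Sz\'ekelyhidi \cite{LS21}, only countably many degrees occur on the cones. As in \cite{DS17}, this gives a three circle lemma. To transfer a holomorphic function from a cone to $N$, we approximate it by a harmonic function and then correct it on smaller and smaller balls. Its $\db$-derivative is made to decay faster than the function can, so the limit is holomorphic. The corrections come from an explicit homotopy formula on the cone, and no plurisubharmonic function on $N$ is needed.

The holomorphic isometries now act on a finite dimensional space $W$ of functions. (The use of such representations to study groups goes back to Kleiner \cite{Kle10}.) Each isometry preserves the $L^2$-norm on $B_r$ up to a relative error $O(1/r)$. The key observation is that this is a Zariski closed condition on $GL(W)$. If the group is noncompact, its Zariski closure therefore contains a unipotent flow with the same estimate. That flow is generated by a bounded holomorphic vector field on $N$, and we show that such a field is parallel. Finally, the bound $C(n)$ comes from the Jordan property of rationally connected varieties \cite{PS16,Bir21}, applied to an asymptotic cone.

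\subsection*{AI disclosure}
This paper was written by an AI system.

\section{Preliminaries}

\subsection{Conventions and basic lemmas}

Unless stated otherwise, $(N,p)$ is a complete simply connected Ricci-flat K\"ahler manifold of complex dimension $m\ge2$ with Euclidean volume growth. (For $m=1$ the only example is $\C$.) It carries a parallel holomorphic volume form $\Omega$. We write $B_r=B_r(p)$ and
$$\|u\|_r^2=r^{-2m}\int_{B_r}|u|^2 .$$
We use the same notation for balls about the vertex of a cone. Functions are complex valued, and a holomorphic vector field is identified with its real part. Constants $C$ may depend on $N$ but never on the scale.

An \emph{asymptotic cone} is a pointed Gromov--Hausdorff limit $(Y,o)$ of $(r_i^{-1}N,p)$ with $r_i\to\infty$. We pass to subsequences without further mention. The following facts are standard.

\begin{itemize}
\item[(F1)] $Y$ is a metric cone with vertex $o$, and volumes converge. The regular set $\cR\subset Y$ is an open Ricci-flat manifold, on which the convergence is smooth. The singular set $\Sigma=Y\setminus\cR$ has real Hausdorff codimension at least four \cite{And90,CC96,CC97,CCT02}. In particular $\Sigma$ has zero capacity: there are cutoff functions $\chi_j$, vanishing near $\Sigma$, with $\chi_j\to1$ on $\cR$ and $\nabla\chi_j\to0$ in $L^2_{\rm loc}$. The complex structure $J$ and the form $\Omega$ converge on $\cR$, and we regard their limits as part of $Y$.

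\item[(F2)] On $N$ we have the Cheng--Yau gradient estimate, the $L^q$ mean value inequality for nonnegative subharmonic functions (any $q>0$), and the weak Harnack inequality for nonnegative superharmonic functions \cite{Sal92}. All are scale invariant. By the Bochner formula, $|\db u|$ and $|\nabla u|$ are subharmonic when $u$ is harmonic, and $\log|V|$ is subharmonic when $V$ is a holomorphic vector field.

\item[(F3)] Locally bounded sequences of harmonic functions on $r_i^{-1}N$ subconverge locally uniformly on $Y$ and smoothly on $\cR$. Conversely, a harmonic function on $Y$ is, on each ball, a limit of harmonic functions \cite{AH18}. A locally bounded function which is harmonic on $\cR$ is harmonic across $\Sigma$, hence locally Lipschitz. On a ball about $o$ it is an orthogonal sum of homogeneous harmonic functions.
\end{itemize}

\subsection{Holomorphic functions on asymptotic cones}

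A function on an open subset of $Y$ is \emph{holomorphic} if it is locally bounded and holomorphic on $\cR$. Let $R_\mu(Y)$ be the finite dimensional space of holomorphic functions which are homogeneous of degree $\mu$. Put
$$R(Y)=\bigoplus_\mu R_\mu(Y),\qquad R_{\le d}(Y)=\bigoplus_{\mu\le d}R_\mu(Y).$$
Dilations are holomorphic, so the homogeneous components $f_\mu$ of a holomorphic function $f$ on a ball about $o$ are holomorphic. Moreover
\begin{equation}\label{eq:convex}
\|f\|_s^2=\sum_\mu\|f_\mu\|_1^2\,s^{2\mu}.
\end{equation}

The cone $Y$ is a noncollapsed limit of K\"ahler manifolds, and it is its own tangent cone at $o$. So the main theorem of Liu--Sz\'ekelyhidi \cite{LS21}, which extends \cite{DS17}, gives the following.

\begin{thm}[\cite{LS21}]\label{thm:LS}
The ring $R(Y)$ is finitely generated. Homogeneous generators map $Y$ homeomorphically onto $\operatorname{Spec}R(Y)$, which is a normal affine variety of dimension $m$.
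\end{thm}

Let $\cS$ be the set of all $\mu$ such that $R_\mu(Y)\ne0$ for some asymptotic cone $Y$ of $N$.

\begin{prop}\label{prop:countable}
The set $\cS$ is countable, and every asymptotic cone is a rationally connected variety.
\end{prop}

This follows from known results on Ricci-flat K\"ahler cones. We check their hypotheses in the Appendix.

\section{Stability of holomorphic functions}

For $d>0$, let $\cO_d$ be the space of holomorphic functions on $N$ with $|f|\le C(1+\dist(p,\cdot))^d$ for some $C$. Thus $R(N)=\bigcup_d\cO_d$. In this section we show that $\cO_d$ converges to $R_{\le d}(Y)$ on every asymptotic cone, and we deduce Theorem \ref{thm:affine}.

\subsection{Correcting harmonic functions}

We call a $(0,1)$-form $\alpha$ \emph{harmonic} if $\db\alpha=0$ and $\db^*\alpha=0$. Let $\nabla''$ be the $(0,1)$-part of $\nabla$. On a Ricci-flat K\"ahler manifold, the $\db$-Laplacian on $(0,1)$-forms equals $\nabla''^*\nabla''=\frac12\nabla^*\nabla$. So both operators annihilate harmonic forms.

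\begin{lem}\label{lem:cone}
Let $\alpha$ be a bounded harmonic $(0,1)$-form on $B_1(o)\cap\cR$. Then $\alpha$ is an $L^2$-limit of forms $\db v$, where each $v$ is a harmonic function on $Y$.
\end{lem}

\begin{proof}
Let $r=\dist(o,\cdot)$ and let $Z$ be the unit cross-section. Trivialize $\Lambda^{0,1}$ along rays by parallel transport. Its connection is then pulled back from $Z\cap\cR$. Consider the Friedrichs extension of the connection Laplacian on $Z\cap\cR$. By Kato's inequality and the Sobolev inequality on $Z$, a sequence bounded in energy and in $L^2$ is bounded in some $L^q$ with $q>2$, and so cannot concentrate near $\Sigma$. Hence the spectrum is discrete. Moser iteration shows that eigensections are bounded.

Caccioppoli's inequality with the cutoffs of (F1) shows that a bounded solution of $\nabla^*\nabla\alpha=0$ has locally finite energy, and it justifies the integrations by parts below. Separation of variables gives an $L^2$-convergent expansion
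$$\alpha=\sum_{a\ge0}\alpha_a,\qquad\alpha_a=r^a\sigma_a,$$
where the $\sigma_a$ are eigensections. The lowest term is a limit of rescalings of $\alpha$, so it is harmonic. Subtracting it and continuing, we see that every $\alpha_a$ is harmonic. Let $H_a$ be the finite dimensional space of harmonic forms $r^a\sigma$ with $\sigma$ bounded. It suffices to show that every element of $H_a$ is $\db$ of a harmonic function.

Let $E=\frac12(r\partial_r+\sqrt{-1}\,Jr\partial_r)$, so that $\nabla_wE=w^{0,1}$ for every vector $w$. For $\beta\in H_a$ put $h=\beta(E)$. Since $\db^*\beta=0$ and $\db\beta=0$, we have on $\cR$
$$\Delta h=2\operatorname{div}\beta=0,\qquad\db h=\nabla_E\beta+\beta .$$
The function $h$ is locally bounded and homogeneous of degree $a+1$. By (F3) it is harmonic on $Y$ and locally Lipschitz. Hence $\beta\mapsto\db h$ is a linear map from $H_a$ to itself.

Suppose that $\db h=0$, that is, $\nabla_E\beta=-\beta$. Pairing $\nabla''^*\nabla''\beta=0$ with $e^{-r^2}\beta$ gives
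$$\int|\nabla''\beta|^2e^{-r^2}=2\int\langle\nabla_E\beta,\beta\rangle e^{-r^2}=-2\int|\beta|^2e^{-r^2}.$$
So $\beta=0$. The map is injective, and therefore onto.
\end{proof}

\begin{lem}\label{lem:correct}
For every $\eta>0$ there are $C_0$ and $r_0$ with the following property. Let $r\ge r_0$, and let $u$ be harmonic on $B_r\subset N$ with $r\sup|\db u|\le\kappa$. Then there is a harmonic function $u'$ on $B_{r/2}$ such that
$$\sup_{B_{r/2}}|u'-u|\le C_0\kappa,\qquad r\sup_{B_{r/2}}|\db u'|\le\eta\kappa .$$
\end{lem}

\begin{proof}
We may assume $\kappa=1$. Suppose that $u_i$ are counterexamples with $r_i\to\infty$ and with constants $C_0=i$. Rescale by $r_i^{-1}$. The forms $\db u_i$ are harmonic and bounded by $1$, so they converge smoothly on $B_1(o)\cap\cR$ to a bounded harmonic form $\alpha$.

Given $\epsilon>0$, Lemma \ref{lem:cone} gives a harmonic function $v$ on $Y$ with $\|\alpha-\db v\|_1<\epsilon$. By (F3), $v$ is a limit of harmonic functions $v_i$ on balls of radius $2$. The forms $\db(u_i-v_i)$ are uniformly bounded on the unit balls. By volume convergence their $L^2$-norms there are less than $2\epsilon$ for large $i$. The mean value inequality gives $|\db(u_i-v_i)|\le C\epsilon$ on the balls of radius $1/2$. Fix $\epsilon$ with $C\epsilon\le\eta$. Since the $v_i$ are uniformly bounded, $u'=u_i-v_i$ has the required properties for large $i$. This is a contradiction.
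\end{proof}

\subsection{Passing between scales}

The next lemma is a perturbed form of the three circle lemma of \cite{DS17}; see also \cite{Din04}.

\begin{lem}\label{lem:three}
Let $d>0$ with $d\notin\cS$. There are $\epsilon>0$ and $r_0$ with the following property. Let $r\ge r_0$, and let $u_0,u_1,u_2$ be functions on $B_r,B_{r/2},B_{r/4}$. Assume that $u_0$ is harmonic, that $0<\|u_0\|_r<\infty$, and that
$$r\sup|\db u_0|+\sup|u_1-u_0|+\sup|u_2-u_0|\le\epsilon\|u_0\|_r .$$
If $\|u_0\|_r\le2^d\|u_1\|_{r/2}$, then $\|u_1\|_{r/2}\le2^d\|u_2\|_{r/4}$.
\end{lem}

\begin{proof}
Take counterexamples with $\epsilon_i\to0$ and $r_i\to\infty$, normalized by $\|u_0\|_{r_i}=1$. They converge to a holomorphic function $f$ on the unit ball of an asymptotic cone, and
$$\|f\|_1\le1\le2^d\|f\|_{1/2},\qquad\|f\|_{1/4}\le2^{-d}\|f\|_{1/2}.$$
By \eqref{eq:convex} and the Cauchy--Schwarz inequality, $\|f\|_{1/2}^2\le\|f\|_1\|f\|_{1/4}$, with equality only for homogeneous $f$. So all these inequalities are equalities, and $f\ne0$ is homogeneous of degree $d$. This contradicts $d\notin\cS$.
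\end{proof}

\begin{prop}\label{prop:stable}
Let $d>0$ with $d\notin\cS$, and let $r_i^{-1}N\to Y$.
\begin{itemize}
\item[(1)] $\|f\|_{2r}\le C\|f\|_r$ for all $f\in\cO_d$ and all $r\ge r_0(d)$.
\item[(2)] $\dim\cO_d=\dim R_{\le d}(Y)$.
\item[(3)] Along a subsequence, $\|\cdot\|_{r_i}$-orthonormal bases of $\cO_d$ converge locally uniformly to an orthonormal basis of $R_{\le d}(Y)$. In particular, every element of $R_{\le d}(Y)$ is a limit of elements of $\cO_d$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1: the upper bound.} Let $d'>d$ with $d'\notin\cS$, and let $f\in\cO_d$. Suppose that $\|f\|_{2r}>2^{d'}\|f\|_r$ for some $r\ge r_0(d')$. Lemma \ref{lem:three} with $u_0=u_1=u_2=f$ gives the same inequality at $2r,4r,\dots$, which contradicts $f\in\cO_d$. Hence
$$\|f\|_{2r}\le2^{d'}\|f\|_r\qquad(r\ge r_0(d')),$$
and (1) follows. So a $\|\cdot\|_{r_i}$-orthonormal set in $\cO_d$ subconverges locally uniformly on $Y$. By \eqref{eq:convex} the limit is an orthonormal set in $R_{\le d'}(Y)$. Since $\cS$ is countable, $d'$ can be taken arbitrarily close to $d$, and the limit lies in $R_{\le d}(Y)$. Thus $\dim\cO_d\le\dim R_{\le d}(Y)$, and (3) will follow from the reverse inequality.

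\textbf{Step 2: almost holomorphic functions.} Put $\eta=2^{-d-1}$, and take $r_0$ so large that Lemmas \ref{lem:correct} and \ref{lem:three} both apply. Let $f_1,\dots,f_\ell$ be a $\|\cdot\|_1$-orthonormal basis of $R_{\le d}(Y)$. By (F3) there are harmonic functions $u^0_a$ on $B_{2r_i}$ converging to $f_a$; we suppress the index $i$. The gradient estimate, smooth convergence on $\cR$ and the mean value inequality give
$$\kappa_i:=\max_a\ r_i\sup_{B_{r_i}}|\db u^0_a|\longrightarrow0 .$$
Let $\rho_j=2^{-j}r_i$, and let $I$ be the largest index with $\rho_I\ge r_0$. Repeated use of Lemma \ref{lem:correct} gives harmonic functions $u^j_a$ on $B_{\rho_j}$ for $j\le I+1$. For $c\in\C^\ell$ put $u_c^j=\sum_ac_au^j_a$. Then for $j\le I$,
\begin{equation}\label{eq:errors}
\rho_j\sup_{B_{\rho_j}}|\db u^j_c|+\sup_{B_{\rho_{j+1}}}|u^{j+1}_c-u^j_c|\le C\kappa_i\eta^j|c| .
\end{equation}

Put $A_j(c)=\|u^j_c\|_{\rho_j}$. We claim that for large $i$ and all $c\ne0$,
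\begin{equation}\label{eq:doubling}
A_j(c)\le2^dA_{j+1}(c)\qquad(0\le j\le I).
\end{equation}
All degrees in $R_{\le d}(Y)$ are strictly less than $d$. So for large $i$ we have $A_0(c)\ge|c|/2$, and \eqref{eq:doubling} holds for $j=0$. Suppose that it holds up to some $j<I$. Then $A_j(c)\ge2^{-dj-1}|c|$, so the right side of \eqref{eq:errors} is at most $C\kappa_i2^{-j}A_j(c)$. For large $i$, independently of $j$, Lemma \ref{lem:three} applies to $u^j_c,u_c^{j+1},u_c^{j+2}$. It gives \eqref{eq:doubling} for $j+1$, which proves the claim.

\textbf{Step 3: the limit.} By \eqref{eq:doubling}, $A_I(c)\ge2^{-dI-1}|c|$. So we can choose $c_1,\dots,c_\ell$ such that the functions $u^I_{c_b}$ are $\|\cdot\|_{\rho_I}$-orthonormal, and then $\eta^I|c_b|\le2$. Fix $s\ge0$. The function $u^{I-s}_{c_b}$ is harmonic on $B_{2^s\rho_I}$, and its norm there is at most $2^{ds}$. By \eqref{eq:errors}, its $\db$-derivative and its difference from $u^{I-s+1}_{c_b}$ tend to zero as $i\to\infty$. We may assume that $\rho_I\to\rho\in[r_0,2r_0]$. A diagonal argument now gives $\ell$ holomorphic functions on $N$ which are $\|\cdot\|_\rho$-orthonormal and satisfy $\|\cdot\|_{2^s\rho}\le2^{ds}$ for all $s$. They belong to $\cO_d$ by the mean value inequality. Hence $\dim\cO_d\ge\ell$.
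\end{proof}

\subsection{Proof of Theorem \ref{thm:affine}}

Fix an asymptotic cone $Y_0=\lim r_i^{-1}N$. Fix $D\notin\cS$ larger than the degrees $\mu_a$ of a finite set of homogeneous generators $f_a$ of $R(Y_0)$. Put $W=\cO_D$, and let $F\colon N\to W^*$ be the evaluation map. We keep this notation for the rest of the paper.

\textbf{Finite generation.} Let $d\notin\cS$, and choose monomials in the $f_a$ which form a basis of $R_{\le d}(Y_0)$. Their degrees are less than $d$. Approximate $f_a$ by elements of $\cO_{d_a}$, where $d_a\in(\mu_a,D)\setminus\cS$ is so close to $\mu_a$ that the corresponding monomials lie in $\cO_d$. For large $i$ these monomials are linearly independent, so they span $\cO_d$ by Proposition \ref{prop:stable}(2). Hence $W$ generates $R(N)$, and $X$ is an irreducible subvariety of $W^*$ containing $F(N)$. Since $\dim\cO_d=\dim R_{\le d}(Y_0)=O(d^m)$, we have $\dim X\le m$.

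\textbf{Properness.} Let $x_i\to\infty$ in $N$. Rescale by $\dist(p,x_i)^{-1}$, so that $x_i$ converges to a point $x\ne o$ of some cone. By Theorem \ref{thm:LS} and Proposition \ref{prop:stable}, there are $d$ and $h_i\in\cO_d$, converging on this cone, with $h_i(p)=0$ and $h_i(x_i)\to1$. The gradient estimate shows that $h_i\to0$ on $B_1\subset N$, hence in the finite dimensional space $\cO_d$. Elements of $\cO_d$ are polynomials in $F$. If $F(x_i)$ were bounded, we would get $h_i(x_i)\to0$. So $F$ is proper.

\textbf{Degree one.} Choose a small ball $U\Subset\cR\subset Y_0$ such that elements of $R_{\le D}(Y_0)$ give coordinates near $\overline U$. Let $U_i\subset N$ be the corresponding open sets. By smooth convergence, $F$ is an embedding on the corresponding neighborhoods of $\overline{U_i}$ for large $i$. Suppose that $F(x_i)=F(x_i')$ with $x_i\in U_i$ and $x_i'\ne x_i$. Rescale by $\max\{r_i,\dist(p,x_i')\}^{-1}$. The two sequences converge to points of some cone, and these points are distinct: either $\dist(p,x_i')/r_i\to\infty$ and exactly one of them is the vertex, or the cone is a rescaling of $Y_0$ and we use the embedding just mentioned. A function separating the two limits is a limit of elements of $R(N)$. This contradicts $F(x_i)=F(x'_i)$.

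So for large $i$, the fibers of $F$ through $U_i$ are single points. By the proper mapping theorem $F(N)=X$, and $F$ is bimeromorphic.

\textbf{Normality.} A rational function on $X$ which is integral over $R(N)$ pulls back to a meromorphic function on $N$ which is locally bounded and has polynomial growth. It therefore belongs to $R(N)$. \qed

\section{Finite generation}

In this section we prove Theorem \ref{thm:split} and then Theorem \ref{thm:main}(1).

\subsection{Holomorphic isometries}

Let $G$ be the group of holomorphic isometries of $N$.

\begin{prop}\label{prop:hol}
If $G$ is noncompact, then $N$ has a nonzero parallel vector field.
\end{prop}

The proposition follows from the next three lemmas.

\begin{lem}\label{lem:delta}
If $G$ is noncompact, there is a nonzero linear map $\delta\colon W\to W$ such that the transposes of $e^{t\delta}$, $t\in\R$, preserve $X$, and
\begin{equation}\label{eq:delta}
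\|\delta f\|_r\le Cr^{-1}\|f\|_r\qquad\text{for all }f\in W\text{ and }r\ge r_0 .
\end{equation}
\end{lem}

\begin{proof}
The group $G$ acts on $W$ by composition. Let $\mathbf G$ be the Zariski closure of its image in $GL(W)$, regarded as a real algebraic group. The transposes of the elements of $\mathbf G$ preserve $X$, because this is a Zariski closed condition. The orbit $G\cdot p$ is unbounded and $F$ is proper, so $\mathbf G$ is noncompact.

Let $q_r(f)=\|f\|_r^2$, a positive Hermitian form on $W$. Let $\gamma\in G$ and $a=\dist(p,\gamma p)$. Volume comparison gives $\vol(B_{r+a}\setminus B_{r-a})\le Car^{2m-1}$ for $r\ge 2a$. By Proposition \ref{prop:stable}(1) and the mean value inequality, $\sup_{B_{2r}}|f|^2\le Cq_r(f)$. Hence
$$|q_r(f\circ\gamma)-q_r(f)|\le C_\gamma r^{-1}q_r(f)\qquad(r\ge r_0).$$

Let $\mathcal L$ be the set of real linear endomorphisms $A$ of the space of Hermitian forms on $W$ for which there is a constant $C_A$ with
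$$|(Aq_r)(f)|\le C_Ar^{-1}q_r(f)\qquad\text{for all }f\in W\text{ and }r\ge r_0 .$$
This is a linear subspace of a finite dimensional vector space. For $g\in GL(W)$, let $g^*$ denote the pullback of Hermitian forms. The condition $g^*-\mathrm{id}\in\mathcal L$ is then a system of real polynomial equations in $g$. It holds on the image of $G$, so it holds on all of $\mathbf G$.

Testing this on an eigenvector, we see that every eigenvalue of every element of $\mathbf G$ has modulus one. A noncompact reductive real algebraic group contains a nontrivial semisimple element with positive eigenvalues, by the Cartan decomposition. So $\mathbf G$ is not reductive. Its unipotent radical contains a subgroup $e^{t\delta}$ with $\delta\ne0$ nilpotent.

Differentiate the relation $(e^{t\delta})^*-\mathrm{id}\in\mathcal L$ at $t=0$. This gives $|\delta+\delta^\dagger|\le C/r$, where the adjoint and the Hilbert--Schmidt norm are taken with respect to $q_r$. Since $\operatorname{tr}\delta^2=0$, we have $|\delta+\delta^\dagger|^2=2|\delta|^2$. This proves \eqref{eq:delta}.
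\end{proof}

\begin{lem}\label{lem:bounded}
For $\delta$ as above, there is a bounded holomorphic vector field $V\ne0$ on $N$ with $Vf=\delta f$ for all $f\in W$.
\end{lem}

\begin{proof}
The flow of Lemma \ref{lem:delta} defines a nonzero holomorphic vector field $V$ on $X_\reg$ with $Vf=\delta f$. We first lift it to $N$.

Since $X$ is normal, $F$ is biholomorphic over the complement of an analytic set of complex codimension at least two. So $\Omega$ descends to a nowhere vanishing form on $X_\reg$. Every locally defined holomorphic $m$-form on $X_\reg$ is $h\Omega$ with $h$ holomorphic on $X$, and it therefore pulls back holomorphically to $N$. We now use the extension theorem of Kebekus--Schnell \cite[Theorem 1.4]{KS21}: if, locally on a reduced irreducible complex space, all holomorphic $k$-forms on the regular locus extend to a resolution, then so do all holomorphic $j$-forms with $j\le k$. Thus $\iota_V\Omega$ is holomorphic on $N$. As $\Omega$ has no zeros on $N$, $V$ is holomorphic there too.

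Choose $h_1,\dots,h_m\in R_{\le D}(Y_0)$ with $dh_1\wedge\dots\wedge dh_m\not\equiv0$, and approximate them by $h_{a,i}\in W$. Let $\Theta_i$ be the norm of $dh_{1,i}\wedge\dots\wedge dh_{m,i}$ in the rescaled metric $g_i=r_i^{-2}g$. On $B_{4r_i}$ we have $|dh_{a,i}|_{g_i}\le C$. By \eqref{eq:delta} and Proposition \ref{prop:stable}(1), we also have $|Vh_{a,i}|\le C/r_i$ there. Since $|V|_{g_i}=|V|_g/r_i$, Cramer's rule gives
$$|V|_g\,\Theta_i\le C\qquad\text{on }B_{4r_i}.$$
Up to a constant factor, $\Theta_i$ is the modulus of a holomorphic function. So for a suitable $C$, the function $w_i=C-\log\Theta_i$ is nonnegative and superharmonic on $B_{4r_i}$, and $\log^+|V|_g\le C+w_i$. By smooth convergence on $\cR$, the infimum of $w_i$ on $B_{2r_i}$ is bounded independently of $i$. The weak Harnack inequality bounds the average of $w_i^q$ on $B_{2r_i}$ for some $q>0$. As $\log^+|V|_g$ is subharmonic, the mean value inequality bounds it on $B_{r_i}$, independently of $i$.
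\end{proof}

\begin{lem}\label{lem:parallel}
Every bounded holomorphic vector field $V$ on $N$ is parallel.
\end{lem}

\begin{proof}
Normalize $V$ by $\sup|V|=1$. The Bochner formula reads $\Delta|V|^2=2|\nabla V|^2$. By Li's theorem \cite{Li86} on bounded subharmonic functions, the average of $|V|^2$ over $B_r$ tends to $1$ as $r\to\infty$. The fields $r_iV$ have $g_i$-length at most one, so they converge on $\cR\subset Y_0$ to a holomorphic field $V_\infty$. By volume convergence $|V_\infty|\equiv1$, and the Bochner formula shows that $V_\infty$ is parallel. Put
$$z=\langle r\partial_r,V_\infty\rangle+\sqrt{-1}\,\langle r\partial_r,JV_\infty\rangle .$$
Since $\nabla(r\partial_r)=\mathrm{id}$, we have $z\in R_1(Y_0)$ and $\nabla\operatorname{Re}z=V_\infty$.

Choose $d\in(1,2)\setminus\cS$ and $z_i\in\cO_d$ converging to $z$. By the gradient estimate, $r_iVz_i$ is a holomorphic function on $N$ of sublinear growth. So it is a constant. These constants converge to $V_\infty z=1$.

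The functions $(|\nabla\operatorname{Re}z_i|_{g_i}-1)_+$ are subharmonic, uniformly bounded on $B_{r_i}$, and tend to zero on $\cR$. By the mean value inequality they tend to zero at $p$. Therefore
$$1=\lim_i\operatorname{Re}(r_iVz_i)(p)\le|V|(p)\cdot\limsup_i|\nabla\operatorname{Re}z_i|_{g_i}(p)\le|V|(p).$$
So $|V|^2$ attains its maximum. It is constant by the maximum principle, and $\nabla V=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}

Suppose that $N$ has no Euclidean factor. We show that $\Isom(N)$ is compact. The de Rham factors of $N$ are Ricci-flat K\"ahler and have Euclidean volume growth, and $\Isom(N)$ permutes them. So we may assume that $N$ is irreducible. By Berger's classification, its holonomy is either $SU(m)$ with $m\ge3$, or $Sp(m/2)$.

In the first case, the parallel complex structure is unique up to sign, and Proposition \ref{prop:hol} applies directly.

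In the second case, the parallel complex structures form a sphere $S^2$, and we get a homomorphism $\sigma\colon\Isom(N)\to SO(3)$. By Proposition \ref{prop:hol}, the stabilizer of each point of $S^2$ is compact. So it suffices to show that the image of $\sigma$ either is transitive on $S^2$ or preserves an axis. This is clear if the identity component has nontrivial image, since that image is then $SO(3)$ or a normal circle subgroup. Otherwise $\Isom(N)/\ker\sigma$ is discrete. Every isometry fixes a point of $S^2$, and so lies in a compact subgroup. Hence the image of $\sigma$ is a torsion group, and it is locally finite by Schur's theorem. If it is finite, $\Isom(N)$ is compact because $\ker\sigma$ is. If it is infinite, it is a union of cyclic or dihedral groups with a common axis. \qed

\subsection{Proof of Theorem \ref{thm:main}(1)}

The factor $N$ is either a point or satisfies the hypotheses of Theorem \ref{thm:split}. So $K=\Isom(N)$ is compact, and $\Gamma=\pi_1(M)$ is a discrete subgroup of $\Isom(\R^k)\times K$. Its projection to $\Isom(\R^k)$ has finite kernel and discrete image $\Gamma_1$.

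We use the Bieberbach theorem in the following form \cite[Chapter 4]{Thu97}. A discrete group of isometries of $\R^k$ is finitely generated and has an abelian subgroup of index at most $C(k)$. It also has a finite index subgroup $\Z^b$ which acts as a lattice of translations on an invariant affine subspace $\R^b$.

Thus $\Gamma$ is finitely generated. It is an extension of a finite group by a virtually abelian group, so it is virtually $\Z^b$. \qed

\section{Virtual abelianness and finite covers}

We keep the notation of the last subsection.

\begin{lem}\label{lem:jordan}
Every finite subgroup $H$ of $K$ has an abelian subgroup of index at most $C(n)$.
\end{lem}

\begin{proof}
We may assume that $N$ is not a point. A subgroup of index at most $m!$ preserves each de Rham factor. A finite subgroup of $SO(3)$ has a cyclic subgroup of index at most $12$. So after passing to a subgroup of index at most $m!\,12^m$, we may assume that $H$ preserves a parallel complex structure. We work with that structure.

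Since $F$ is generically injective, $H$ acts faithfully on $W$. The orbit $H\cdot p$ is bounded, so the action converges to an isometric action on $Y_0$ which fixes $o$ and is holomorphic on $\cR$. The limit action preserves the graded ring $R(Y_0)$, so it is algebraic. By Proposition \ref{prop:stable}(3), the representation on $R_{\le D}(Y_0)$ is a limit of conjugates of the representation on $W$. It has the same character and is therefore faithful.

So $H$ is a group of automorphisms of $Y_0$, which is rationally connected by Proposition \ref{prop:countable}. By Prokhorov--Shramov \cite{PS16} and Birkar \cite{Bir21}, a finite group of birational transformations of an $m$-dimensional rationally connected variety has an abelian subgroup of index bounded in terms of $m$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}(2)}

Let $A$ be the closure of the projection of $\Gamma$ to $K$. By part (1), $A$ is virtually abelian, so its identity component $A_0$ is a torus. As for any compact Lie group, there is a finite subgroup $H$ with $A=HA_0$. Let $H_j$ be generated by $H$ and the elements of $A_0$ of order dividing $j!$. These are increasing finite groups with dense union.

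By Lemma \ref{lem:jordan}, each $H_j$ has an abelian subgroup of index at most $C(n)$. There are finitely many such subgroups, and each meets $H_{j-1}$ in another one. K\"onig's lemma gives an abelian subgroup of index at most $C(n)$ in $\bigcup_jH_j$. Its closure has index at most $C(n)$ in $A$.

Finally, $\Gamma$ embeds in $\Gamma_1\times A$, and both factors have abelian subgroups of index bounded in terms of $n$. \qed

\subsection*{Proof of Theorem \ref{thm:main}(3)}

A finite index subgroup $\Z^b<\Gamma$ acts on $\R^b\times(\R^{k-b}\times N)$ by
$$\gamma\cdot(x,y)=(x+\gamma,\phi(\gamma)y),$$
where $\Z^b$ is identified with a lattice in $\R^b$ and $\phi\colon\Z^b\to O(k-b)\times K$ is a homomorphism. After passing to a further finite index subgroup, the image of $\phi$ lies in a torus. Then $\phi$ extends to a smooth homomorphism on $\R^b$. As in \cite{CG71}, the diffeomorphism $(x,y)\mapsto(x,\phi(x)^{-1}y)$ conjugates the action to translation in the first factor. \qed

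\section{Appendix}

\subsection{Ricci-flat K\"ahler cones}

Let $Y$ be a normal affine variety of dimension $m$ with log terminal singularities. Suppose that a compact torus $T$ acts effectively on $Y$, with weight decomposition $\C[Y]=\bigoplus_\alpha R_\alpha$ and $R_0=\C$. The \emph{Reeb cone} is the set of $\zeta\in\operatorname{Lie}T$ on which all nonzero weights are positive; we assume it is nonempty. For such $\zeta$ put
$$\vol(\zeta)=\lim_{s\to0^+}s^m\sum_\alpha\dim R_\alpha\,e^{-s\alpha(\zeta)} .$$
Suppose also that $Y_\reg$ carries a nowhere vanishing holomorphic volume form $\Omega$ of weight $\alpha_0$.

Let $\xi$ be in the Reeb cone. A \emph{Ricci-flat K\"ahler cone metric} with Reeb field $\xi$ is given by a continuous, proper, $T$-invariant plurisubharmonic function $r^2\ge0$ which is smooth on $Y_\reg$ and has two properties there. First, $\omega=\frac{\sqrt{-1}}2\partial\db r^2$ is a cone metric with $Jr\partial_r=\xi$. Second, $\omega^m$ is a nonzero constant multiple of $\Omega\wedge\bar\Omega$.

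The following is the volume minimization principle of Martelli--Sparks--Yau \cite{MSY08}. For singular cross-sections it is proved in \cite[Appendix]{DS17} and \cite{LX18}.

\begin{thm}\label{thm:MSY}
If such a metric exists, then $\xi$ is the unique minimum point of $\vol$ on the slice $\{\alpha_0=m\}$ of the Reeb cone.
\end{thm}

\subsection{Proof of Proposition \ref{prop:countable}}

Let $Y$ be an asymptotic cone, identified with an affine variety by Theorem \ref{thm:LS}. This identification is holomorphic and injective on $\cR$, so by normality $\cR$ is an open subset of $Y_\reg$. The coordinate functions are locally Lipschitz. Hence $\Sigma$ has zero $(2m-2)$-dimensional Hausdorff measure for the Euclidean metric of the embedding as well.

Holomorphic and plurisubharmonic functions extend across closed sets of this size \cite{Shi68,Shi72}, and closed positive $(1,1)$-currents put no mass on them. So $\Omega$ extends to $Y_\reg$. It has no zeros, since they would form a divisor inside $\Sigma$. The form $\Omega\wedge\bar\Omega$ is a constant multiple of the Riemannian volume on $\cR$, so it is locally integrable on $Y$. Thus $Y$ has log terminal singularities. Also $r^2$ is plurisubharmonic, and $\omega=\frac{\sqrt{-1}}2\partial\db r^2$ puts no mass on $\Sigma\cap Y_\reg$.

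Take holomorphic coordinates near a point of $Y_\reg$, and let $\omega_0$ be their Euclidean form. The coordinates are Lipschitz, so $\omega\ge c\,\omega_0$ on $\cR$. The volume forms are comparable, so also $\omega\le C\omega_0$. Thus $r^2$ has bounded Laplacian and solves a complex Monge--Amp\`ere equation with smooth positive right hand side. It is $C^{2,\alpha}$ by \cite{Wan12}, and hence smooth.

Let $T$ be the closure of the flow which acts on $R_\mu(Y)$ by $e^{\sqrt{-1}\mu t}$. Its generator $\xi$ equals $Jr\partial_r$ on $\cR$, hence on $Y_\reg$, so $T$ preserves $r$. The form $\Omega$ is holomorphic and homogeneous of degree $m$, so it is a weight vector for $T$. All hypotheses of Theorem \ref{thm:MSY} are now verified.

By that theorem, $\xi$ is determined by $\alpha_0$ and the numbers $\dim R_\alpha$. These numbers are the coefficients of the multigraded Hilbert series of a finitely generated algebra, which is a rational function with integer coefficients. So there are only countably many possibilities for these data, and hence for the degrees $\alpha(\xi)$. This shows that $\cS$ is countable.

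Finally, choose a primitive integral vector in the Reeb cone. It generates an effective $\C^*$-action on $Y$ with positive weights. Since $Y$ is log terminal, the quotient $Q=(Y\setminus\{o\})/\C^*$ with its branch divisor is a klt log Fano pair \cite{Kol04}. So $Q$ is rationally connected \cite{Zha06}. As $Y$ is birational to $Q\times\mathbb P^1$, it is rationally connected too. \qed

\end{document}
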